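\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Sum}{sum}

\begin{document}

\title{Triangularizing the one-sided cycle shuffles by induction on the deck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $t_\ell\in\kk[S_n]$ be the sum of the cycles
$(\ell,\ell+1,\ldots,r)$ for $\ell\le r\le n$. Grinberg and Lafreni\`ere proved
that right multiplications by $t_1,\ldots,t_n$ are simultaneously
triangularizable over any commutative ring $\kk$, and found their eigenvalues and
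multiplicities. We give a short proof by induction on $n$. We filter $\kk[S_n]$ by
the number of cards at the bottom of the deck that are fully mixed. Each layer is
a sum of copies of a smaller symmetric group algebra, on which each $t_\ell$ acts
as a scalar or as the corresponding shuffle of the smaller deck. The same idea
shows that the descent-destroying basis is triangularizing, and the induction also
works in the Hecke algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

The top-to-random shuffle has integer eigenvalues (up to scaling), although its
transition matrix is not symmetric \cite{Pha91,DFP92}. Grinberg and Lafreni\`ere
\cite{GL24} extended this to a noncommuting family of operators. Their
\emph{somewhere-to-below shuffle} $t_\ell$ takes the $\ell$-th of $n$ cards and
reinserts it at any weakly lower position. The linear combinations of
$t_1,\ldots,t_n$ are the \emph{one-sided cycle shuffles}. The main theorem of
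\cite{GL24} says that one basis of the group algebra $\kk[S_n]$ makes all of these
operators triangular. The diagonal entries are indexed by the subsets of
$\{1,\ldots,n-1\}$ without two consecutive elements, called \emph{lacunar} sets.

The proof in \cite[Sections 5--11]{GL24} attaches an invariant space to every
subset of $\{1,\ldots,n\}$, and determines by a five-case analysis how $t_\ell$
moves these spaces. It then discards the non-lacunar subsets by combinatorial
lemmas. To see that the resulting filtration has free quotients, it constructs the
\emph{descent-destroying basis} and a permutation statistic, the $Q$-index. The
multiplicities require a further enumeration. We know of no other proof; the
sequel \cite{Gri26} takes this filtration as its starting point.

Our proof needs none of these steps. Suppose that the cards below position $j$ are
fully mixed, and that a card at a position $\ell\le j$ is moved down. Either it
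stops above position $j$, which is a move in a deck of $j-1$ cards, or it joins the
mixed part, which then grows by one card. Working modulo decks with a larger mixed
part, we thus see only the shuffles of a deck of $j-1$ cards, and can apply
induction. Position $j$ belongs to neither part, and this is why lacunar sets
appear. The eigenvalues and their multiplicities come out of the same induction.

The statements and most of the notation below are those of \cite{GL24}. Following
the mixed bottom part of a deck is an old idea in probability. It gives the strong
stationary time of Aldous and Diaconis \cite{AD86}, and the ``bookmark'' of
\cite[Section 15]{GL24}, where it is not used for the spectrum. Induction on the
deck has been used for other shuffles, by lifting eigenvectors from smaller decks
\cite{DS18,BCR22}. What we add is the observation that the quotients by the more
mixed decks reproduce the whole family $t_1,t_2,\ldots$ for a smaller $n$.

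We state the theorem in Section~\ref{sec.main} and prove it in
Sections~\ref{sec.inv} and~\ref{sec.fib}. The last two sections are supplements.
Section~\ref{sec.basis} recovers the explicit form of the theorem in terms of the
descent-destroying basis, and Section~\ref{sec.hecke} treats the Hecke algebra. No
result of \cite{GL24} is used in any proof.

\section{The algebraic setup}

\subsection{Basic notations}

Throughout, $\kk$ is a commutative ring and $n\ge0$ is an integer. We write
$[a,b]=\{x\in\mathbb Z\mid a\le x\le b\}$ and $[b]=[1,b]$. Permutations are
multiplied by $(\pi\sigma)(i)=\pi(\sigma(i))$, and $w\in S_n$ is identified with
the word $w(1)w(2)\cdots w(n)$. For $j\in[0,n]$, we use two commuting subgroups of
$S_n$:
\begin{itemize}
\item the group $S_j$ of permutations that fix $j+1,\ldots,n$;
\item the group $G_j$ of permutations that fix $1,\ldots,j$.
\end{itemize}
For $x\in\kk[S_n]$, let $R(x)$ be the endomorphism $y\mapsto yx$ of $\kk[S_n]$.

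\subsection{The shuffles}

Let $s_i$ be the transposition of $i$ and $i+1$. For $1\le\ell\le r\le n$, the
product $c_{\ell,r}:=s_\ell s_{\ell+1}\cdots s_{r-1}$ is the cycle
$\ell\mapsto\ell+1\mapsto\cdots\mapsto r\mapsto\ell$. The somewhere-to-below
shuffles are
\[
t_\ell:=c_{\ell,\ell}+c_{\ell,\ell+1}+\cdots+c_{\ell,n}\in\kk[S_n]
\qquad\text{for }\ell\in[n].
\]
A superscript $(j-1)$ on a symbol means that it is formed with $j-1$ in place of
$n$. Thus $t_\ell^{(j-1)}=c_{\ell,\ell}+\cdots+c_{\ell,j-1}\in\kk[S_{j-1}]$, and we
set $t_j^{(j-1)}:=0$. Since $c_{\ell,r}=c_{\ell,j}c_{j,r}$ for $\ell\le j\le r$,
cutting the sum $t_\ell$ at $j$ gives
\begin{equation}\label{eq.cut}
t_\ell=t_\ell^{(j-1)}+c_{\ell,j}\,t_j\qquad\text{for }1\le\ell\le j\le n.
\end{equation}
(The case $j=\ell+1$ is recorded in \cite{GL24,Gri23}.)

\subsection{Lacunar sets}

A set of integers is \emph{lacunar} if no two of its elements differ by $1$. We
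need two families of numbers.
\begin{itemize}
\item For $I\subseteq[n]$ and $\ell\in[n]$, let
$m_{I,\ell}:=\min\{i\in I\cup\{n+1\}\mid i\ge\ell\}-\ell$.
\item For a lacunar set $I=\{i_1<\cdots<i_p\}\subseteq[n-1]$, put $i_0:=1$,
$i_{p+1}:=n+1$ and $b_k:=i_{k+1}-i_k$, and let
\[
\delta_I:=\frac{n!}{b_0!\,b_1!\cdots b_p!}\,(b_1-1)(b_2-1)\cdots(b_p-1).
\]
This is a positive integer, since $b_1,\ldots,b_p\ge2$.
\end{itemize}
In particular, $m_{\varnothing,\ell}=n+1-\ell$ and $\delta_\varnothing=1$. If
$I\neq\varnothing$, write $j=\max I$ and $J=I\setminus\{j\}$. The definitions give
\begin{equation}\label{eq.rec}
m_{I,\ell}=
\begin{cases}
m^{(j-1)}_{J,\ell}, & \text{if }\ell<j;\\
0, & \text{if }\ell=j;\\
n+1-\ell, & \text{if }\ell>j
\end{cases}
\qquad\text{and}\qquad
\delta_I=\binom{n}{j-1}(n-j)\,\delta^{(j-1)}_J .
\end{equation}
Here $I$ is lacunar if and only if $J$ is a lacunar subset of $[j-2]$.

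\section{The main theorem}\label{sec.main}

Our goal is the following result, which is \cite[Theorem 4.1]{GL24}.

\begin{theorem}\label{thm.main}
The $\kk$-module $\kk[S_n]$ has a basis in which all the endomorphisms
$R(\lambda_1t_1+\cdots+\lambda_nt_n)$, for $\lambda_1,\ldots,\lambda_n\in\kk$, are
represented by upper-triangular matrices.
\end{theorem}

We prove it in a sharper form that also gives the diagonal entries. List the
lacunar subsets $I$ of $[n-1]$ as $I_1,I_2,\ldots,I_f$ in order of increasing
$\sum_{i\in I}2^i$. (Their number $f$ is the $(n+1)$-st Fibonacci number.)

\begin{theorem}\label{thm.filt}
There is a chain of $\kk$-submodules
$0=E_0\subseteq E_1\subseteq\cdots\subseteq E_f=\kk[S_n]$ such that, for each
$i\in[f]$:
\begin{enumerate}
\item[\textbf{(a)}] the $\kk$-module $E_i/E_{i-1}$ is free of rank $\delta_{I_i}$;
\item[\textbf{(b)}] we have $E_i\cdot(t_\ell-m_{I_i,\ell})\subseteq E_{i-1}$ for
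all $\ell\in[n]$.
\end{enumerate}
\end{theorem}

\section{The invariant spaces $V_j$}\label{sec.inv}

For a right $\kk[S_n]$-module $V$ and $j\in[0,n]$, set
\[
V_j:=\{v\in V\mid vg=v\text{ for all }g\in G_j\}.
\]
For $V=\kk[S_n]$, these are the combinations of decks that are fully mixed below
position $j$. For $n\ge1$, we have
$V_0\subseteq V_1\subseteq\cdots\subseteq V_{n-1}=V_n=V$. Since $S_j$ commutes with
$G_j$, the space $V_j$ is stable under $S_j$. In particular, $V_j/V_{j-1}$ is a
right $\kk[S_{j-1}]$-module.

\subsection{The action of the shuffles}

\begin{lemma}\label{lem.act}
Let $j\in[0,n]$, $\ell\in[n]$ and $v\in V_j$.
\begin{enumerate}
\item[\textbf{(a)}] If $\ell>j$, then $vt_\ell=(n+1-\ell)\,v$.
\item[\textbf{(b)}] If $\ell\le j$, then
$vt_\ell-vt_\ell^{(j-1)}=vc_{\ell,j}t_j\in V_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Each of the $n+1-\ell$ cycles in $t_\ell$ lies in $G_j$.

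\textbf{(b)} The equality is \eqref{eq.cut}. The vector $v':=vc_{\ell,j}$ lies in
$V_j$, because $c_{\ell,j}\in S_j$. The right cosets $G_jg$ in $G_{j-1}$ are
classified by the number $g^{-1}(j)\in[j,n]$, and $c_{j,r}^{-1}(j)=r$. Hence
$v't_j$ is the sum of the vectors $v'g$, with one $g$ taken from each coset. The
vector $v'g$ depends only on the coset $G_jg$, and right multiplication by an
element of $G_{j-1}$ permutes the cosets. So $v't_j$ is fixed by $G_{j-1}$.
\end{proof}

(In group-theoretic terms, $v'\mapsto v't_j$ is the classical relative trace from
$G_j$ to $G_{j-1}$.)

\subsection{The quotients $V_j/V_{j-1}$}

\begin{lemma}\label{lem.free}
Let $V=\kk[S_n]$ and $j\in[n-1]$. Then $V_j/V_{j-1}$ is a free right
$\kk[S_{j-1}]$-module of rank $\binom{n}{j-1}(n-j)$.
\end{lemma}

\begin{proof}
For a word $u$ with distinct letters from $[n]$, let $\langle u\rangle$ be the sum
of all permutations that begin with $u$. The $\langle u\rangle$ with $u$ of length
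$j$ are the sums of the cosets $wG_j$, so they form a $\kk$-basis of $V_j$.
Likewise, $V_{j-1}$ is spanned by the vectors
\[
\langle u\rangle=\sum_{y\text{ missing from }u}\langle uy\rangle
\qquad\text{for }u\text{ of length }j-1.
\]
Each basis vector of $V_j$ occurs in exactly one of these sums. Dropping one term
from each sum thus leaves a $\kk$-basis of $V_j/V_{j-1}$. We keep the classes of
those $\langle uy\rangle$ in which $y$ is not the largest letter missing from $u$.

The group $S_{j-1}$ acts by rearranging $u$. This does not change the missing
letters, so $S_{j-1}$ permutes our basis, and it does so freely. An orbit is
specified by the set of $j-1$ letters of $u$ and one of $n-j$ choices for $y$.
\end{proof}

\section{The Fibonacci filtration and the eigenvalues}\label{sec.fib}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.filt}]
We induct on $n$. For $n=0$, take $E_1=\kk$. Let $n\ge1$ and $V=\kk[S_n]$. We shall
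refine the chain $0\subseteq V_0\subseteq V_1\subseteq\cdots\subseteq V_{n-1}=V$.

The module $V_0$ is free of rank $1$, spanned by the sum of all permutations, and
$t_\ell$ acts on it as $n+1-\ell$. This is the step for $I_1=\varnothing$.

Let $j\in[n-1]$. By Lemma~\ref{lem.free}, the quotient $V_j/V_{j-1}$ is a direct
sum of $\binom n{j-1}(n-j)$ copies of $\kk[S_{j-1}]$. By Lemma~\ref{lem.act}, the
shuffle $t_\ell$ acts on this quotient as
\[
t_\ell^{(j-1)}\ \text{ if }\ell<j,\qquad\quad 0\ \text{ if }\ell=j,\qquad\quad
n+1-\ell\ \text{ if }\ell>j.
\]
Filter each copy of $\kk[S_{j-1}]$ by the induction hypothesis, take the direct sum
of these filtrations, and pull it back to $V_j$. We obtain a chain from $V_{j-1}$
to $V_j$ with one step for each lacunar $J\subseteq[j-2]$. By \eqref{eq.rec}, the
quotient at this step is free of rank $\delta_{J\cup\{j\}}$, and $t_\ell$ acts on
it as $m_{J\cup\{j\},\ell}$.

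The sets $J\cup\{j\}$ are precisely the lacunar subsets of $[n-1]$ with maximum
$j$, and they occur in the prescribed order. Joining the chains for
$j=1,\ldots,n-1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Lift a basis of each $E_i/E_{i-1}$ to $E_i$, and list the lifts in order of
increasing $i$. They form a basis of $\kk[S_n]$. By
Theorem~\ref{thm.filt}~\textbf{(b)}, every $R(t_\ell)$ is upper-triangular in this
basis, and hence so is every linear combination of them.
\end{proof}

\begin{example}
For $n=4$, the four layers of the induction refine to five steps:
\[
\begin{array}{|c|c||c|c|c|}\hline
\text{layer} & \text{isomorphic to} & I & (m_{I,1},\ldots,m_{I,4}) & \delta_I\\
\hline\hline
V_0 & \kk & \varnothing & (4,3,2,1) & 1\\ \hline
V_1/V_0 & \kk[S_0]^{3} & \{1\} & (0,3,2,1) & 3\\ \hline
V_2/V_1 & \kk[S_1]^{8} & \{2\} & (1,0,2,1) & 8\\ \hline
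V_3/V_2 & \kk[S_2]^{6} & \{3\} & (2,1,0,1) & 6\\
 & & \{1,3\} & (0,1,0,1) & 6\\ \hline
\end{array}
\]
\end{example}

\subsection{The spectrum}

The spectral results of \cite[Sections 12 and 13]{GL24} follow directly.

\begin{corollary}\label{cor.spec}
Let $t=\lambda_1t_1+\cdots+\lambda_nt_n$ with $\lambda_1,\ldots,\lambda_n\in\kk$.
Let $I$ range over the lacunar subsets of $[n-1]$, and set
$g_I:=\lambda_1m_{I,1}+\cdots+\lambda_nm_{I,n}$.
\begin{enumerate}
\item[\textbf{(a)}] The characteristic polynomial of $R(t)$ is
$\prod_I(X-g_I)^{\delta_I}$. Thus, over a field, the eigenvalues are exactly the
$g_I$, and $\kappa$ has algebraic multiplicity $\sum_{I:\,g_I=\kappa}\delta_I$.
\item[\textbf{(b)}] We have $\prod_I(t-g_I)=0$.
\item[\textbf{(c)}] If $\kk$ is a field and the $g_I$ are distinct, then $R(t)$ is
diagonalizable.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $E_i(t-g_{I_i})\subseteq E_{i-1}$. Reading off the diagonal in the above
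basis gives \textbf{(a)}. Multiplying $1\in E_f$ successively by
$t-g_{I_f},\ldots,t-g_{I_1}$ gives \textbf{(b)}. In the situation of \textbf{(c)},
part \textbf{(b)} shows that $R(t)$ is annihilated by a product of distinct linear
factors.
\end{proof}

\section{The descent-destroying basis}\label{sec.basis}

The main theorem is now proved. Grinberg and Lafreni\`ere also name a particular
basis that works, and they order the lacunar sets by their sums. We recover this
version by keeping track of the term $vc_{\ell,j}t_j$ in Lemma~\ref{lem.act}.

\subsection{Definition and statement}

\begin{itemize}
\item For $I\subseteq[n]$, let $\Sum I$ be the sum of the elements of $I$, and let
$I':=\{i\in[n-1]\mid i\notin I\text{ and }i+1\notin I\}$. For a right
$\kk[S_n]$-module $V$, let
\[
V(I):=\{v\in V\mid vs_i=v\text{ for all }i\in I'\}.
\]
\item For $w\in S_n$, let $\Des w:=\{i\in[n-1]\mid w(i)>w(i+1)\}$. Let $a_w$ be
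the sum of all $w\sigma$ with $\sigma$ in the subgroup generated by
$\{s_i\mid i\in\Des w\}$.
\item For $w\in S_n$, define a lacunar set $Q(w)\subseteq[n-1]$ by examining
$i=n-1,n-2,\ldots,1$ in turn: put $i$ into $Q(w)$ if and only if $i\notin\Des w$
and $i+1\notin Q(w)$.
\end{itemize}

\begin{theorem}\label{thm.aw}
The family $(a_w)_{w\in S_n}$ is a basis of $\kk[S_n]$. For $w\in S_n$ and
$\ell\in[n]$, the element $a_wt_\ell-m_{Q(w),\ell}\,a_w$ is a $\kk$-linear
combination of the $a_u$ with $\Sum Q(u)<\Sum Q(w)$.
\end{theorem}

\subsection{Three lemmas}

The first lemma extends \cite[Theorem 7.3]{GL24} to arbitrary modules. The set $K$
in its proof is one of those used there; induction takes care of all the others.

\begin{lemma}\label{lem.down}
Let $V$ be a right $\kk[S_n]$-module, $I\subseteq[n]$, $\ell\in[n]$ and
$v\in V(I)$. Then $v(t_\ell-m_{I,\ell})$ lies in the sum of the $V(K)$ with
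$K\subseteq[n]$ and $\Sum K<\Sum I$.
\end{lemma}

\begin{proof}
We induct on $n$. Let $j=\max(I\cup\{0\})$, so that $v\in V_j$. If $\ell>j$, then
$v(t_\ell-m_{I,\ell})=0$ by Lemma~\ref{lem.act}~\textbf{(a)}. Otherwise, put
$c:=c_{\ell,j}$ and $z:=vct_j\in V_{j-1}$. Then
\[
v(t_\ell-m_{I,\ell})=v\bigl(t_\ell^{(j-1)}-m_{I,\ell}\bigr)+z.
\]
The first summand is $0$ if $\ell=j$. If $\ell<j$, it has the required form by
\eqref{eq.rec} and the induction hypothesis, applied to the $\kk[S_{j-1}]$-module
$W=V_j$ and the set $I\setminus\{j\}$. Indeed, $W(L)=V(L\cup\{j\})$ for every
$L\subseteq[j-1]$.

To treat $z$, define $\varphi(x):=x$ for $x<\ell$ and $\varphi(x):=x-1$ for
$x\ge\ell$. Let $K:=\varphi(I)\setminus\{0\}$. Then $\Sum K<\Sum I$, since
$\varphi(j)=j-1$. We claim that $z\in V(K)$.

Let $i\in K'$. Neither $i$ nor $i+1$ lies in $\varphi(I)$, which contains $j-1$.
So $i\ge j$ or $i+1<j-1$. If $i\ge j$, then $zs_i=z$ because $z\in V_{j-1}$. If
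$i+1<j-1$, then $s_i$ commutes with $t_j$, and $cs_i=\tau c$, where $\tau$ is the
transposition of $a:=c(i)$ and $b:=c(i+1)$. The weakly increasing map $\varphi$
sends $a$ to $i$ and $b$ to $i+1$. Hence it maps $[a,b]$ into $\{i,i+1\}$, so
$[a,b]$ is disjoint from $I$. Thus $s_a,\ldots,s_{b-1}$ fix $v$, and so does
$\tau$. Therefore $zs_i=v\tau ct_j=z$.
\end{proof}

The next lemma and its leading-term proof are from \cite[Section 9]{GL24}.

\begin{lemma}\label{lem.basis}
Let $V=\kk[S_n]$. The $a_w$ form a basis of $V$. For each $K\subseteq[n]$, the
$a_w$ with $K'\subseteq\Des w$ form a basis of $V(K)$.
\end{lemma}

\begin{proof}
The terms of $a_w$ arise by rearranging the letters within each maximal decreasing
run of $w$. So $w$ is the lexicographically largest term, and the $a_w$ form a
basis by unitriangularity. If $K'\subseteq\Des w$, then clearly $a_w\in V(K)$.

Conversely, let $w$ be the largest permutation occurring in a nonzero $x\in V(K)$.
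For $i\in K'$, the permutation $ws_i$ also occurs in $x$, so $ws_i<w$, which means
$i\in\Des w$. Thus $K'\subseteq\Des w$. Subtract a multiple of $a_w$ to remove $w$
from $x$, and repeat.
\end{proof}

The last lemma replaces the study of the $Q$-index in \cite[Section 10]{GL24}.

\begin{lemma}\label{lem.greedy}
For $w\in S_n$, the set $Q(w)$ is the unique set of smallest sum among all
$K\subseteq[n]$ with $K'\subseteq\Des w$.
\end{lemma}

\begin{proof}
If $i\in[n-1]$ and $i,i+1\notin Q(w)$, then $i\in\Des w$ by construction. So
$Q(w)'\subseteq\Des w$. Now suppose $K'\subseteq\Des w$. Each $i\in Q(w)$ lies
outside $\Des w$, hence outside $K'$, so $K$ meets $\{i,i+1\}$. These pairs are
disjoint, since $Q(w)$ is lacunar. Hence $\Sum K\ge\Sum Q(w)$, with equality only
for $K=Q(w)$.
\end{proof}

\subsection{Proof of triangularity}

\begin{proof}[Proof of Theorem~\ref{thm.aw}]
Let $V=\kk[S_n]$. By Lemmas~\ref{lem.basis} and~\ref{lem.greedy}, the $a_w$ form a
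basis, $a_w$ lies in $V(Q(w))$, and each $V(K)$ is spanned by elements $a_u$ with
$\Sum Q(u)\le\Sum K$. Now apply Lemma~\ref{lem.down} to $v=a_w$ and $I=Q(w)$.
\end{proof}

To compare with \cite{GL24}, list the lacunar subsets of $[n-1]$ as
$Q_1,\ldots,Q_f$ by weakly increasing sum. The $Q$-index of $w$ is defined there as
the least $i$ with $Q_i'\subseteq\Des w$. By Lemma~\ref{lem.greedy}, it is the $i$
with $Q_i=Q(w)$. So Theorem~\ref{thm.aw} gives \cite[Theorem 11.1]{GL24}. By
Lemma~\ref{lem.basis}, the module $F_i:=V(Q_1)+\cdots+V(Q_i)$ has as a basis the
$a_w$ of $Q$-index at most $i$. Hence $F_f=\kk[S_n]$ and
$F_i(t_\ell-m_{Q_i,\ell})\subseteq F_{i-1}$, which gives
\cite[Theorems 8.1 and 10.6]{GL24}.

Finally, exactly $\delta_I$ permutations $w$ satisfy $Q(w)=I$. To see this, compare
Theorem~\ref{thm.aw} with Corollary~\ref{cor.spec}~\textbf{(a)} over the polynomial
ring $\mathbb Z[\lambda_1,\ldots,\lambda_n]$. There the $g_I$ are distinct, because
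$I=\{\ell\mid m_{I,\ell}=0\}$.

\section{Further remarks: the Hecke algebra}\label{sec.hecke}

Fix any $q\in\kk$. The Hecke algebra $\HH_n$ has a $\kk$-basis $(T_w)_{w\in S_n}$,
with $T_uT_w=T_{uw}$ whenever the lengths of $u$ and $w$ add, and with
$T_{s_i}^2=(q-1)T_{s_i}+q$ \cite[\S7.1]{Hum90}. We also use that each coset of a
standard parabolic subgroup has a unique shortest element, and that lengths add
when this element is multiplied by an element of the subgroup
\cite[\S1.10]{Hum90}.

In this section, $t_\ell$ denotes $\sum_{r=\ell}^nT_{c_{\ell,r}}$. The analogue of
Theorem~\ref{thm.main} for these elements is \cite[Conjecture 16.13]{GL24} (see
also \cite{GL24b}). Grinberg \cite{Gri26} has announced that most results of
\cite{GL24} extend to $\HH_n$, so we claim no priority for the following statement.
We include it because our induction applies unchanged.

\begin{proposition}
Theorems~\ref{thm.main} and~\ref{thm.filt} hold for $\HH_n$ in place of $\kk[S_n]$,
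with each $m=m_{I,\ell}$ replaced by $[m]_q:=1+q+\cdots+q^{m-1}$.
\end{proposition}

\begin{proof}
It suffices to supply the analogues of Lemmas~\ref{lem.act} and~\ref{lem.free}. Let
$x_j:=\sum_{g\in G_j}T_g$ and $V_j:=\HH_nx_j$. The element $x_j$ commutes with
$\HH_j$. For $i>j$, pairing $g$ with $gs_i$ or with $s_ig$ shows that
$x_jT_{s_i}=T_{s_i}x_j=qx_j$. In particular, $V_0=\kk x_0$. The cycles $c_{j,r}$
are the shortest representatives of the right cosets of $G_j$ in $G_{j-1}$, and
their inverses are those of the left cosets. Hence
\begin{equation}\label{eq.x}
x_{j-1}=x_jt_j=\sum_{r=j}^nT_{c_{j,r}^{-1}}\,x_j\qquad\text{for }j\in[n].
\end{equation}
So $V_{j-1}\subseteq V_j$, and $V_{n-1}=\HH_n$. Lengths add in
$c_{\ell,r}=c_{\ell,j}c_{j,r}$, so \eqref{eq.cut} holds with $T_{c_{\ell,j}}$ in
place of $c_{\ell,j}$. Therefore
\[
x_jt_\ell=[n+1-\ell]_q\,x_j\quad\text{for }\ell>j,\qquad
x_jt_\ell=x_jt_\ell^{(j-1)}+T_{c_{\ell,j}}x_{j-1}\quad\text{for }\ell\le j.
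\]
This is the analogue of Lemma~\ref{lem.act}.

Now let $j\in[n-1]$. Let $d$ range over the $\binom n{j-1}$ shortest left coset
representatives of $S_{j-1}\times G_{j-1}$ in $S_n$. Each permutation factors
uniquely as $d\sigma c_{j,r}^{-1}g$ with $\sigma\in S_{j-1}$, $r\in[j,n]$ and
$g\in G_j$, and the lengths add. So the elements $T_dT_\sigma T_{c_{j,r}^{-1}}x_j$
form a $\kk$-basis of $V_j$. By \eqref{eq.x}, their sums over $r$ are the elements
$T_dT_\sigma x_{j-1}$, which span $V_{j-1}$. Dropping the terms with $r=n$ thus
leaves a $\kk$-basis of $V_j/V_{j-1}$. Since $T_\sigma$ commutes with
$T_{c_{j,r}^{-1}}x_j$, this quotient is a free right $\HH_{j-1}$-module on the
classes of the $T_dT_{c_{j,r}^{-1}}x_j$ with $r<n$. Its rank is
$\binom n{j-1}(n-j)$, as in Lemma~\ref{lem.free}.
\end{proof}

\end{document}
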